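# Fundamental groups of modifications of reductive quotients of klt complete intersections, in all characteristics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Biswas and Hogadi proved that a resolution of a finite quotient of a smooth variety has the same étale fundamental group as the quotient. We extend this, in every characteristic, to quotients by reductive groups of klt local complete intersections that are F-rational or admit a resolution. For quotients of regular schemes we also treat mixed characteristic. The results hold for all normal modifications of the quotient. The main new tool is an existence theorem for equivariant arcs, proved by a dimension count in the style of Tsen and Lang. It applies equally to tame and wild actions.

## 1. Introduction

Throughout, $\pi_1$ is the étale fundamental group, $k$ is an algebraically closed field of any characteristic, and "lci" means local complete intersection. A *normal modification* of an integral scheme $X$ is a proper birational morphism $\pi:\widetilde X\to X$ with $\widetilde X$ integral and normal. We ask when $\pi_1(\widetilde X)\to\pi_1(X)$ is an isomorphism.

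### Known results

Over $\mathbb C$, Kollár [Ko] proved this for resolutions of quotient singularities, and Takayama [Ta] proved it for klt pairs. By Braun–Greb–Langlois–Moraga [BGLM], reductive quotients of klt singularities are of klt type, so Takayama's theorem covers them too.

Over a field of arbitrary characteristic, Biswas and Hogadi [BH, Theorem 1.1] proved it when $\widetilde X$ is smooth and $X$ is étale locally the quotient of a *smooth* variety by a *finite* group. Their paper includes Kollár's extension to finite group schemes. It also notes that $\widetilde X$ need only be normal and satisfy purity.

Later work in characteristic $p$ has mainly concerned covers of the regular locus. See [CST] for strongly F-regular singularities, [CS] for klt threefolds, and [V1, V2] for torsors under finite group schemes. For strongly F-regular $X$, it follows from [CST] that the geometric fibres of $\pi$ have finite fundamental groups of order prime to $p$. It does not follow that these groups are trivial. To my knowledge, [BH] has remained the best result on our question for quotients in positive characteristic and arbitrary dimension.

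### New results

Let $Y$ be a normal lci scheme of finite type over $k$. Write $A_Y(E)$ for the log discrepancy of a prime divisor $E$ over $Y$, and $\mathfrak s_Y$ for the radical ideal of the singular locus. We call $Y$ **uniformly klt** if there is $\varepsilon>0$ such that
$$A_Y(E)\ \ge\ \varepsilon\operatorname{ord}_E(\mathfrak s_Y)\qquad\text{for all prime divisors }E\text{ over }Y.$$
By Lemma 2.2, this holds if $Y$ is klt and has a resolution. In particular it holds for all klt lci varieties of dimension at most three [CP]. It also holds if $Y$ is F-rational, with no resolution assumed.

We use Alper's adequate moduli spaces [Al], which generalize GIT quotients in arbitrary characteristic.

**Theorem A.** *Let $X$ be a Noetherian integral scheme. Suppose that, étale locally on $X$, there is an adequate moduli space morphism $q:\mathcal Y\to X$ of finite type, where $\mathcal Y$ is an algebraic stack with affine diagonal satisfying one of the following conditions.*

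- **(R)** *$\mathcal Y$ is regular.*
- **(K)** *$\mathcal Y$ is of finite type over $k$ and has a smooth cover by a uniformly klt lci $k$-scheme.*

*Then for every normal modification $\pi:\widetilde X\to X$, the map $\pi_1(\widetilde X)\to\pi_1(X)$ is an isomorphism, and all geometric fibres of $\pi$ are simply connected.*

Taking $\mathcal Y=[Y/G]$ and using [Al, §9], the theorem applies when $X$ is étale locally $\operatorname{Spec}\mathcal O(Y)^G$ in either of these situations:

- $Y$ is a regular affine scheme of finite type over an excellent ring, such as a field or $\mathbb Z$, and $G$ is a finite flat or a reductive group scheme.
- $Y$ is an affine uniformly klt lci variety over $k$, and $G$ is a smooth affine group with reductive identity component. For example, $G$ may be any finite group, of order possibly divisible by the characteristic.

So Theorem A contains the theorem of [BH] and Kollár's extension of it. It goes further in four ways: $Y$ may be singular, $G$ may have positive dimension, mixed characteristic is allowed in case (R), and $\widetilde X$ need only be normal. For complex varieties it gives nothing beyond [Ta] and [BGLM]. Section 6 shows that "klt" cannot be weakened to "log canonical".

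Applying the theorem to the normalized graph of a birational map gives:

**Corollary.** *The étale fundamental group is a birational invariant of proper varieties satisfying the hypothesis of Theorem A.*

Case (K) rests on the following result.

**Theorem B.** *Let $L/K$ be a finite Galois extension of $K=k((t))$, with group $C$ and ring of integers $O_L$. Let $C$ act on an affine uniformly klt lci variety $Y$ over $k$, fixing a point $y\in Y(k)$. Let $U\subset Y$ be a dense open set. Then there is a $C$-equivariant $k$-morphism $\operatorname{Spec}O_L\to Y$ sending the closed point to $y$ and the generic point into $U$.*

Here "equivariant" means fixed by the diagonal action of $C$ on $Y(O_L)$. In characteristic zero, Nakamura and Shibata obtained such arcs in [NS, Claim 5.2], using resolution and a theorem of Hacon and McKernan. Our proof uses neither.

We do not prove the analogue of Takayama's theorem for all klt, or all strongly F-regular, singularities in characteristic $p$. The lci hypothesis upstairs is essential to our dimension count.

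**Sources of ideas.** Counting the coefficients of power series solutions goes back to Tsen and Lang. Equivariant arcs come from the work of Denef–Loeser and Yasuda on the McKay correspondence. Lemma 3.1 uses Néron's dilatations to give a form of the correspondence between cylinders and valuations due to Ein–Lazarsfeld–Mustață; compare [IR]. Case (R) of Proposition 4.1 is the argument of Kollár and Szabó [KS]. Descending covers by killing stabilizers is Noohi's method, as used in [BH].

## 2. Log discrepancies

We use Zariski's criterion [KM, Lemma 2.45]: a nontrivial discrete valuation of a function field of transcendence degree $d$ over $k$ is divisorial if and only if its residue field has transcendence degree $d-1$. On restricting a valuation from a field $F'$ to a subfield $F$, the residual transcendence degree drops by at most $\operatorname{trdeg}(F'/F)$. In particular, the restriction of a divisorial valuation is trivial or divisorial.

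Call a derivation $\partial$ of a valued field $(F,w)$ *bounded* if $w(\partial a)\ge w(a)$ for all $a\in F$.

**Lemma 2.1.** *Let $Y$ be a normal lci variety of dimension $d$, let $E$ be a prime divisor over $Y$, and let $\omega$ generate $\omega_Y$ at the generic point of the centre of $E$. Let $(F,w)$ be a valued extension of $k(Y)$ with $w|_{k(Y)}=b\operatorname{ord}_E$, where $b>0$. If $\partial_1,\dots,\partial_d$ are bounded $k$-derivations of $F$, then*
$$w\big(\omega(\partial_1,\dots,\partial_d)\big)\ge b\,A_Y(E).$$

*Proof.* Choose étale coordinates $u_1,\dots,u_d$ at a general point of $E$, with $E=\{u_1=0\}$. Then
$$\omega=e\,u_1^{A_Y(E)}\,\frac{du_1}{u_1}\wedge du_2\wedge\dots\wedge du_d,$$
where $e$ is a unit along $E$. All the elements $\partial_iu_1/u_1$ and $\partial_iu_j$ have nonnegative valuation. ∎

**Lemma 2.2.** *Let $Y$ be a normal lci scheme of finite type over $k$.*

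1. *If $Y$ is F-rational, then it is uniformly klt.*
2. *If $Y$ is klt and has a resolution, then it is uniformly klt.*
3. *If $Y$ is uniformly klt and $Y_1\to Y$ is smooth of finite type, then $Y_1$ is a uniformly klt lci.*

*Proof.* The property can be checked on a finite open cover, so we work locally.

(1) A Gorenstein F-rational ring is strongly F-regular. Thus for any nonzero function $h$ there is $e$ such that the map $\mathcal O_Y\to F^e_*\mathcal O_Y$, $1\mapsto h$, splits. The pair $(Y,p^{-e}\operatorname{div}h)$ is then F-pure, hence log canonical by [HW, Theorem 3.3]. Take $h\in\mathfrak s_Y$.

(2) Let $Y'\to Y$ be a resolution. The discrepancies are integers greater than $-1$, so $K_{Y'/Y}\ge0$. Hence $A_Y(E)\ge A_{Y'}(E)$ for all $E$. A nonzero ideal on a smooth variety has positive log canonical threshold. This follows from a log resolution in characteristic zero, and from the argument for (1) in characteristic $p$. Apply it to $\mathfrak s_Y\mathcal O_{Y'}$.

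(3) The scheme $Y_1$ is normal and lci, and $\mathfrak s_{Y_1}=\mathfrak s_Y\mathcal O_{Y_1}$. Let $E_1$ be a prime divisor over $Y_1$, and put $w=\operatorname{ord}_{E_1}$. If $w$ is trivial on $k(Y)$, its centre meets the smooth locus and the required inequality is clear.

Otherwise $w|_{k(Y)}=b\operatorname{ord}_E$ for some $E$ over $Y$. Choose coordinates $u_i$ along $E_1$ as in Lemma 2.1. The derivations $u_1\partial/\partial u_1,\partial/\partial u_2,\dots$ are bounded. A local generator $\omega_1$ of $\omega_{Y_1}$, evaluated on them, has valuation exactly $A_{Y_1}(E_1)$. We may take $\omega_1=\omega\wedge dv_1\wedge\dots\wedge dv_r$, where $\omega$ generates $\omega_Y$ and the $v_j$ are relative coordinates. Laplace expansion and Lemma 2.1 give
$$A_{Y_1}(E_1)\ge bA_Y(E)\ge\varepsilon\,w(\mathfrak s_{Y_1}).\qquad∎$$

We also need inversion of adjunction. It is due to Ein and Mustață in characteristic zero, and to Ishii and Reguera in arbitrary characteristic. The latter work with Mather–Jacobian discrepancies, which equal the usual ones on a normal lci.

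**Theorem 2.3** ([IR, §3]). *Let $Y$ be a normal lci closed subvariety of a smooth $k$-variety $V$, with ideal $I$, codimension $c$ and dimension at least two. Let $y\in Y(k)$, let $\varepsilon\ge 0$, and let $\mathfrak a\subset\mathcal O_V$ be an ideal with $\mathfrak a\mathcal O_Y\neq0$. Then*
$$\inf_{E}\big(A_Y(E)-\varepsilon\operatorname{ord}_E(\mathfrak a\mathcal O_Y)\big)=\inf_{E}\big(A_V(E)-c\operatorname{ord}_E I-\varepsilon\operatorname{ord}_E\mathfrak a\big).$$
*The infima run over the prime divisors with centre $y$, over $Y$ on the left and over $V$ on the right.*

## 3. Equivariant arcs

Put $O=k[[t]]$ and fix $N$. A *chart* is an integral affine $O$-scheme $\mathcal A$ with integral special fibre $\mathcal A_0$ that admits étale coordinates $\xi=(\xi_1,\dots,\xi_N):\mathcal A\to\mathbb A^N_O$.

For $m\ge1$, let $J_m\mathcal A$ be the Weil restriction of $\mathcal A\otimes O/t^m$ to $k$. Its set of $k$-points is $\mathcal A(O/t^m)$. Étale coordinates identify $J_m\mathcal A$ with $\mathcal A_0\times\mathbb A^{N(m-1)}$, so it is irreducible of dimension $Nm$.

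**Lemma 3.1.** *Let $Z\subset J_m\mathcal A$ be a nonempty irreducible closed subset of codimension $r$. There are a chart $\mathcal B$ and an $O$-morphism $\phi:\mathcal B\to\mathcal A$, which is an open immersion on generic fibres, with the following properties.*

1. *The Jacobian determinant of $\phi$ is a unit times $t^{r'}$, with $r'\le r$.*
2. *If $n\le m$ and $a\in\mathcal O(\mathcal A)$ vanishes modulo $t^n$ at all $k$-points of $Z$, then $\phi^*a\in t^n\mathcal O(\mathcal B)$.*

*Proof.* We use induction on $r$. Let $T\subset\mathcal A_0$ be the closure of the image of $Z$, and let $b$ be its codimension. Then $b\le r$.

Suppose $b=0$, and take $\mathcal B=\mathcal A$. Let $a$ be as in (2). If $a=t^ja'$ with $j<n$, then $a'$ vanishes on a dense subset of the integral scheme $\mathcal A_0$, so $t$ divides $a'$. Repeating this proves (2).

Suppose $b>0$. Shrink $\mathcal A$ around a smooth closed point of $T$. This replaces $Z$ by a nonempty open subset. We can then choose étale coordinates with $T=\{t=\xi_1=\dots=\xi_b=0\}$. Let $\mathcal A'\to\mathcal A$ be the base change of
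$$\mathbb A^N_O\to\mathbb A^N_O,\qquad \xi'\mapsto(t\xi_1',\dots,t\xi_b',\xi_{b+1}',\dots,\xi_N').$$
The scheme $\mathcal A'$ is étale over $\mathbb A^N_O$, has the same generic fibre as $\mathcal A$, and has special fibre $T\times\mathbb A^b$. So it is a chart, and $\mathcal A'\to\mathcal A$ has Jacobian $t^b$.

On $(O/t^m)^N$, the displayed map is $k$-linear. Its kernel has dimension $b$, and its image is given by $\xi_1\equiv\dots\equiv\xi_b\equiv0\pmod t$. Thus $J_m\mathcal A'$ is a trivial $\mathbb A^b$-bundle over the locus in $J_m\mathcal A$ of jets centred on $T$. This locus contains $Z$. The preimage $Z'$ of $Z$ is therefore irreducible of codimension $r-b$. Apply the induction hypothesis to $(\mathcal A',Z')$ and compose. ∎

We will use Greenberg's approximation theorem [Gr, Theorem 1] in the following form. Given finitely many polynomials over $O$ and an integer $n$, there is $m\ge n$ such that every common zero modulo $t^m$ is congruent modulo $t^n$ to an exact common zero in $O^N$.

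### Proof of Theorem B

**Step 1: the twisted form.** Embed $Y$ equivariantly in a linear representation $V=\operatorname{Spec}k[x_1,\dots,x_N]$, with $y$ at the origin. Let $c$ be the codimension of $Y$. Let $I\subset\mathfrak a\subset k[x]$ be the radical ideals of $Y$ and of its singular locus.

By Galois descent, a $K$-basis of $(V\otimes_kL)^C$ is an $L$-basis of $V\otimes_kL$. Let $z_1,\dots,z_N$ be the corresponding coordinates, so that $x=Mz$ with $M\in\mathrm{GL}_N(L)$. The ideals $IL[z]$ and $\mathfrak aL[z]$ descend to ideals $I',\mathfrak a'\subset K[z]$. The $K$-variety $Y'$ defined by $I'$ satisfies
$$Y'_L=Y_L,\qquad Y'(K)=Y(L)^C.$$
It is lci, it contains the origin, and its nonsmooth locus is cut out by $\mathfrak a'$.

Choose $f_1,\dots,f_c\in I'$ generating $I'$ at the origin. Choose $u\in K[z]$ with $u(0)=1$ and $uI'\subset(f_1,\dots,f_c)$. After multiplying the basis by a high power of $t$, we may assume that

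- the entries of $M$ lie in the maximal ideal of $O_L$, and
- $u\in1+tO[z]$.

Rescale the $f_i$ so that they lie in $O[z]$. Choose generators $h_1,\dots,h_l\in O[z]$ of $\mathfrak a'$. Since $k[x]\subset O_L[z]$ and the ideals $I$ and $\mathfrak a$ are finitely generated, there is an integer $B$ with
$$t^BuI\subset(f_1,\dots,f_c)\,O_L[z],\qquad t^B\mathfrak a\subset(h_1,\dots,h_l)\,O_L[z].\tag{3.1}$$

If $z\in O^N$ and $f(z)=0$, then $z\in Y'(K)$, because $u(z)$ is a unit. For every $z\in Y'(K)\cap O^N$, the point $Mz$ is an equivariant arc centred at $y$.

It suffices to find one smooth point of $Y'$ in $O^N$. Indeed, the implicit function theorem over $K$ then shows that $Y'(K)\cap O^N$ is Zariski dense in $Y'$, and hence in $Y_L$. So one of these points lies in $U_L$.

If $Y$ is smooth at $y$, take $z=0$. From now on assume that $y$ is singular, so that $\dim Y\ge2$. By Theorem 2.3 there is $\varepsilon>0$ such that
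$$A_V(E)\ge c\operatorname{ord}_EI+\varepsilon\operatorname{ord}_E\mathfrak a\tag{3.2}$$
for every $E$ over $V$ centred at the origin. Suppose, for a contradiction, that every $z\in O^N$ with $f(z)=0$ also satisfies $h(z)=0$.

**Step 2: counting equations.** Fix $n\ge1$. By Greenberg's theorem there is $m\ge n$ such that, for $z\in O^N$,
$$f(z)\equiv0\pmod{t^m}\quad\Longrightarrow\quad h(z)\equiv0\pmod{t^n}.$$
The condition on the left consists of $cm$ polynomial equations on $J_m\mathbb A^N_O=\mathbb A_k^{Nm}$, and $z=0$ satisfies them. By Krull's theorem, their zero set has an irreducible component $Z$ of codimension at most $cm$.

Apply Lemma 3.1 to $Z$. We get a chart $\mathcal B\to\operatorname{Spec}O[z]$, with étale coordinates $\xi$, such that
$$f_i\in t^m\mathcal O(\mathcal B),\qquad h_j\in t^n\mathcal O(\mathcal B),\qquad \det(\partial z/\partial\xi)=(\text{unit})\cdot t^{r'},\quad r'\le cm.\tag{3.3}$$

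**Step 3: a divisor over $V$.** Write $O_L=k[[s]]$. The scheme $\mathcal B\otimes_OO_L$ is smooth over $O_L$. Its special fibre is $\mathcal B_0$, and its generic fibre is open in $V_L$. Its local ring at the generic point of $\mathcal B_0$ is therefore a discrete valuation ring of $L(x)$ with uniformizer $s$. Let $w$ be the valuation, normalized by $w(t)=1$.

We have $w\ge0$ on $O_L[z]$, $w(u)=0$ and $w(x_i)>0$. By (3.1) and (3.3),
$$w(I)\ge m-B,\qquad w(\mathfrak a)\ge n-B.\tag{3.4}$$

The residue field $k(\mathcal B_0)$ of $w$ has transcendence degree $N$ over $k$. Approximating coefficients shows that $k(s)(x)$ is $w$-dense in $L(x)$, so it has the same residue field. Hence the residue field of $w|_{k(x)}$ has transcendence degree at least $N-1$. This restriction is nontrivial, so Zariski's criterion gives $w|_{k(x)}=b\operatorname{ord}_E$, with $b>0$ and $E$ a prime divisor over $V$ centred at the origin.

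**Step 4: the contradiction.** The $L$-derivations $\partial/\partial\xi_j$ preserve the valuation ring of $w$ and kill $s$, so they are bounded. Lemma 2.1, applied to $dx_1\wedge\dots\wedge dx_N$, and (3.3) give
$$bA_V(E)\le w\big(\det(\partial x/\partial\xi)\big)\le w(\det M)+cm.$$
On the other hand, (3.2) and (3.4) give
$$bA_V(E)\ge c(m-B)+\varepsilon(n-B).$$
The terms $cm$ cancel, leaving
$$\varepsilon n\le w(\det M)+(c+\varepsilon)B.$$
Since $\det M\in L$, the right side does not depend on $n$. But $n$ was arbitrary. This contradiction proves Theorem B. ∎

## 4. Fixed points

Geometric points take values in an algebraically closed field $\Omega$. **In case (K) we only use $k$-points, so that $\Omega=k$.**

**Proposition 4.1.** *Let a finite cyclic group $C$ act on an affine scheme $Y$, fixing a point $y\in Y(\Omega)$. Assume one of the following.*

- *(R) $Y$ is Noetherian and regular.*
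- *(K) $Y$ is a uniformly klt lci over $k$, and the action is over $k$.*

*Let $P\to Y$ be a proper equivariant morphism with an equivariant section over a dense invariant open set $U$. Then $C$ fixes a point of $P_y(\Omega)$.*

*Proof.* (K) Replace $Y$ by its connected component containing $y$. By Kummer theory and Artin–Schreier–Witt theory, $k((t))$ has a Galois extension $L$ with group $C$. Take an arc $\operatorname{Spec}O_L\to Y$ as in Theorem B. The section lifts its generic point equivariantly to $P$. By properness this lift extends uniquely to $\operatorname{Spec}O_L$, and by uniqueness the extension is equivariant. Since $C$ acts trivially on the residue field $k$ of $O_L$, the closed point maps to a fixed point of $P_y(k)$.

(R) Let $R$ be the strict henselization of $Y$ at $y$, with maximal ideal $\mathfrak m$, residue field $\kappa\subset\Omega$ and dimension $d$. The group $C$ acts on $R$, and trivially on $\kappa$. If $d=0$, use the section.

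Otherwise let $Z_d$ be the blow-up of $\operatorname{Spec}R$ at $\mathfrak m$. The eigenvalues of a generator of $C$ on $\mathfrak m/\mathfrak m^2$ are roots of unity, so they lie in $\kappa$. Hence the exceptional divisor has an invariant flag of linear subspaces:
$$Z_d\supset Z_{d-1}=\mathbb P^{d-1}_\kappa\supset\dots\supset Z_0=\operatorname{Spec}\kappa.$$
The section gives an equivariant $Y$-morphism from the generic point of $Z_d$ to $P$. The local ring of $Z_i$ at the generic point of $Z_{i-1}$ is a $C$-stable discrete valuation ring. Applying the valuative criterion $d$ times, we obtain an equivariant $Y$-morphism $Z_0\to P$. ∎

For a morphism $\mathcal P\to\mathcal Y$ representable by schemes and an object $v\in\mathcal Y(T)$, write $\mathcal P_v=\mathcal P\times_{\mathcal Y,v}T$. The group $\operatorname{Aut}(v)$ acts on this scheme.

**Proposition 4.2.** *Let $\mathcal Y$ be a Noetherian algebraic stack with affine diagonal satisfying (R) or (K). Let $\mathcal P\to\mathcal Y$ be proper and representable by schemes, with a section over a dense open substack. Let $y\in\mathcal Y(\Omega)$. Then every $g\in\operatorname{Aut}(y)$ of finite order fixes a point of $\mathcal P_y(\Omega)$.*

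*Proof.* Let $n$ be the order of $g$. Choose a smooth cover $S\to\mathcal Y$ by an affine scheme that is regular in case (R), and a uniformly klt lci in case (K). Put
$$Y=S\times_{\mathcal Y}\dots\times_{\mathcal Y}S\quad(n\text{ factors}),\qquad P=\mathcal P\times_{\mathcal Y}Y.$$
The scheme $Y$ is affine and smooth over $S$. So it is regular in case (R), and a uniformly klt lci in case (K) by Lemma 2.2(3).

A $T$-point of $Y$ is an isomorphism class of tuples $(v;(a_i)_{i\in\mathbb Z/n})$, where $v\in\mathcal Y(T)$ and the $a_i$ are sections of $S_v\to T$. A $T$-point of $P$ has in addition a section $b$ of $\mathcal P_v\to T$. The shift $\sigma:(a_i)\mapsto(a_{i+1})$ defines compatible actions of $\mathbb Z/n$ on $Y$ and $P$. The given section pulls back to an equivariant section over a dense invariant open subset of $Y$.

Choose $a\in S_y(\Omega)$ and put $\tilde y=(y;(g^ia)_i)\in Y(\Omega)$. Then $P_{\tilde y}=\mathcal P_y$, and
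$$\sigma\big(y;(g^ia)_i;b\big)=\big(y;(g^{i+1}a)_i;b\big)\cong\big(y;(g^ia)_i;g^{-1}b\big).$$
In the same way $\sigma\tilde y=\tilde y$. So $\sigma$ acts on the fibre $P_{\tilde y}$ as $g^{-1}$, and Proposition 4.1 gives the result. ∎

## 5. Proof of Theorem A

We repeatedly use the following standard fact. On a normal Noetherian scheme, restriction of finite étale covers to a dense open subset is fully faithful. So an extension of a torsor under a finite group from such a subset is unique up to unique isomorphism. By descent, its existence can be checked on a smooth cover. The same holds for normal stacks.

**Lemma 5.1.** *Let $Y$ be an integral regular Noetherian scheme, or a klt lci variety over $k$. Let $Y'\to Y$ be proper and birational, with $Y'$ integral. Let $W'\to Y'$ be a torsor under a finite group $\Gamma$. Then the generic fibre of $W'$ extends to a $\Gamma$-torsor over $Y$.*

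*Proof.* Let $T\to Y$ be the normalization of $Y$ in the generic fibre of $W'$. It is finite, and it suffices to show that it is étale. It is étale in codimension one, because $Y'\to Y$ is an isomorphism there.

Suppose the branch locus has a generic point $\eta$, and put $R=\mathcal O_{Y,\eta}$. Then $\dim R\ge2$, and $T$ is étale over the punctured spectrum of $R$. Finite étale covers of the punctured spectrum extend over $R$ if $R$ is regular, or if $R$ is a complete intersection of dimension at least three [SGA2, X.3.4]. By normality such an extension equals $T_R$, which is impossible. So $Y$ is a klt lci and $\dim R=2$.

By Lipman [Li], there is a resolution $\rho:S\to\operatorname{Spec}R$ such that $S\to Y$ factors through $Y'$. Since $Y$ is Gorenstein and klt, $\rho_*\omega_S=\omega_R$. Duality and Lipman's vanishing $R^1\rho_*\omega_S=0$ then give $H^1(S,\mathcal O_S)=0$.

Let $D$ be the reduced geometric closed fibre of $\rho$. It is connected and has dimension at most one. The functor $H^1(S,-)$ is right exact on coherent sheaves, so $H^1(D,\mathcal O_D)=0$. A connected étale cover $D'\to D$ of degree $n$ therefore satisfies
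$$n=n\,\chi(\mathcal O_D)=\chi(\mathcal O_{D'})\le1.$$
Thus $D$ is simply connected. By proper base change, so is $S\otimes_RR^{\mathrm{sh}}$.

It follows that $W'$ is trivial over the fraction field of $R^{\mathrm{sh}}$. The normal scheme $T\times_Y\operatorname{Spec}R^{\mathrm{sh}}$ is then a disjoint union of copies of $\operatorname{Spec}R^{\mathrm{sh}}$. So $T$ is étale over $\eta$, a contradiction. ∎

We need three properties of an adequate moduli space $q:\mathcal Y\to X$ of finite type [Al, §§5.1–5.3, in particular Theorem 5.3.1].

- **(M1)** We have $q_*\mathcal O_{\mathcal Y}=\mathcal O_X$, and every flat base change of $q$ is an adequate moduli space.
- **(M2)** If $X$ is affine and $\mathcal W\to\mathcal Y$ is affine, then $\mathcal W\to\operatorname{Spec}\mathcal O(\mathcal W)$ is an adequate moduli space.
- **(M3)** The map $q$ is surjective, and each geometric fibre has exactly one closed point.

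Let $X$ and $\pi$ be as in Theorem A. The stacks $\mathcal Y$ are normal, so $X$ is normal by (M1). Let $U\subset X$ be a dense open set over which $\pi$ is an isomorphism. Since $\pi_1(U)\to\pi_1(X)$ is surjective, so is $\pi_1(\widetilde X)\to\pi_1(X)$.

For injectivity we must show that every torsor $W\to\widetilde X$ under a finite group $\Gamma$ is pulled back from $X$. Since $\widetilde X$ is normal, it is enough to extend $W_U$ to a torsor over $X$. This is an étale local question. So we may assume that $X$ is affine and integral, and that $q:\mathcal Y\to X$ exists globally. Then $\mathcal Y$ is connected and normal, hence irreducible. The open substack $\mathcal U=q^{-1}(U)$ is dense.

**Step 1: the torsor extends to $\mathcal Y$.** Let $Y$ be a connected component of a smooth affine cover of $\mathcal Y$ that is regular or a uniformly klt lci. The closure of $Y\times_XU$ in $Y\times_X\widetilde X$ is proper and birational over $Y$, and it carries the pullback of $W$. By Lemma 5.1, the pullback of $W_U$ extends over $Y$. Hence $q^*W_U$ extends to a $\Gamma$-torsor $\mathcal W\to\mathcal Y$.

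**Step 2: for each $y\in\mathcal Y(\Omega)$, the group $\operatorname{Aut}(y)$ acts trivially on $\mathcal W_y$.** Consider
$$\mathcal P=\operatorname{Isom}_\Gamma(\mathrm{pr}_1^*\mathcal W,\ \mathrm{pr}_2^*W)\longrightarrow\mathcal Y\times_X\widetilde X\longrightarrow\mathcal Y.$$
The first arrow is finite étale. So $\mathcal P\to\mathcal Y$ is proper and representable by schemes. By the construction of $\mathcal W$, it has a section over $\mathcal U$.

A point of $\mathcal P_y(\Omega)$ is a pair $(\tilde x,\theta)$, where $\tilde x\in\widetilde X(\Omega)$ lies over $q(y)$ and $\theta:\mathcal W_y\to W_{\tilde x}$ is an isomorphism of torsors. An element $g\in\operatorname{Aut}(y)$ sends this pair to $(\tilde x,\theta\circ g^{-1})$. If $g$ has finite order, it fixes some pair by Proposition 4.2. It therefore acts trivially on $\mathcal W_y$.

Now $\operatorname{Aut}(y)$ is an affine algebraic group, and its identity component acts trivially on the finite set $\mathcal W_y$. So it remains to see that every component contains an element of finite order. The closure of any cyclic subgroup is the product of a diagonalizable group and a unipotent group. The first factor is the product of a torus and a finite group. The second is connected in characteristic zero and torsion in characteristic $p$. This gives the required element.

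**Step 3: the torsor descends to $X$.** Put $T=\operatorname{Spec}\mathcal O(\mathcal W)$. By (M2), $\mathcal W\to T$ is an adequate moduli space. It is of finite type because $\mathcal W\to X$ is. By (M1), we have $\mathcal O(T)^\Gamma=\mathcal O(X)$ and $T_U=W_U$.

An affine scheme with a free action of a finite group is a torsor over the spectrum of the ring of invariants. So it suffices to show that $\Gamma$ acts freely on $T$.

Suppose that $\gamma\in\Gamma$ fixes a point $\tau\in T(\Omega)$. In case (K) we may take $\tau$ to be a $k$-point, because the preimage in $\mathcal W$ of the fixed scheme of $\gamma$ is nonempty and of finite type over $k$.

By (M3), the fibre $\mathcal W_\tau$ has a unique closed point. As $\mathcal W_\tau$ is of finite type over $\Omega$, this point is represented by an $\Omega$-point that is unique up to isomorphism. Write it as $(y,e)$, with $y\in\mathcal Y(\Omega)$ and $e\in\mathcal W_y(\Omega)$.

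The element $\gamma$ induces an $\Omega$-automorphism of $\mathcal W_\tau$, which must preserve the closed point. So $(y,e\gamma)\cong(y,e)$. This means that $ge=e\gamma$ for some $g\in\operatorname{Aut}(y)$. By Step 2 we get $e=e\gamma$, and so $\gamma=1$.

Thus $T\to X$ is a torsor extending $W_U$. This proves that $\pi_1(\widetilde X)\to\pi_1(X)$ is an isomorphism.

**Step 4: the fibres.** Let $\bar x$ be any geometric point of $X$. The fibre $\widetilde X_{\bar x}$ is connected because $X$ is normal. By proper base change and a limit argument, every finite étale cover of it extends to $\widetilde X\times_XX'$ for some connected affine étale neighbourhood $X'$ of $\bar x$. The scheme $X'$ also satisfies the hypothesis of the theorem. So the extended cover is pulled back from $X'$, and it is trivial on $\widetilde X_{\bar x}$. ∎

## 6. Examples and sharpness

**Moduli spaces.** Case (R) applies to every GIT quotient of a smooth variety by a reductive group, in every characteristic. This includes moduli spaces of semistable vector bundles of any rank and degree on a smooth projective curve, moduli spaces of quiver representations, and GIT moduli spaces of hypersurfaces. It also applies to the coarse space of $\overline{\mathcal M}_g$ over $\mathbb Z$. Every normal modification of these spaces has simply connected geometric fibres.

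**The klt hypothesis is sharp.** Let $\ell\ge5$ be a prime different from $\operatorname{char}k$. For $N\ge \ell$, put
$$Y_N=\{x_1^\ell+\dots+x_N^\ell=0\}\subset\mathbb A^N_k.$$
The blow-up $\widetilde Y_N$ of the origin is a log resolution. Its exceptional divisor is the Fermat hypersurface $Q\subset\mathbb P^{N-1}$, which has log discrepancy $N-\ell$.

If $N>\ell$, then $Y_N$ is uniformly klt by Lemma 2.2. Theorem A therefore applies to all its finite quotients. This includes wild quotients of singularities that are not even F-pure. An example is the quotient by the symmetric group $S_N$ when $\operatorname{char}k=2$.

If $N=\ell$, then $Y_N$ is a log canonical hypersurface. Let $\mu_\ell$ act with weights $1,2,\dots,\ell$. The fixed points in $\mathbb P^{\ell-1}$ are the coordinate points, and none of them lies on $Q$. So the action on $Q$ is free. It is then also free on $\widetilde Y_\ell$, which maps equivariantly to $Q$. Hence
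$$\widetilde Y_\ell/\mu_\ell\longrightarrow Y_\ell/\mu_\ell$$
is a resolution. The étale cover $\widetilde Y_\ell\to\widetilde Y_\ell/\mu_\ell$ restricts on the reduced exceptional fibre to the connected cover $Q\to Q/\mu_\ell$. So it does not descend to $Y_\ell/\mu_\ell$. Both conclusions of Theorem A thus fail for a tame cyclic quotient of a log canonical hypersurface, in every characteristic.
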